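# Optimal confidence bands for the jump density of an Itô semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Itô semimartingale is observed with step $\Delta$ up to time $T=n\Delta$. Its volatility and jump intensity may depend on the past in any way and need not be stationary. We determine, up to constants, the smallest width of an honest confidence band for its time-averaged jump density on an interval away from the origin. If this density is $\alpha$-Hölder, and the volatility and intensity have regularities $H$ and $H'$ in time, the width is
$$(\log T/T)^{\alpha/(2\alpha+1)}+\Delta^{(1+H)\alpha/(\alpha+2)}+\Delta^{1/2+H'}.$$
If the volatility and intensity are themselves Itô semimartingales, it is $(\log T/T)^{\alpha/(2\alpha+1)}+\Delta^{\alpha/(\alpha+2)}$. In that case no choice of step gives a rate as fast as $n^{-1/3}$. The terms in $\Delta$ are failures of identification: we construct models with different jump densities whose observations have exactly the same law. A kernel estimator attains these widths and obeys a Gumbel limit theorem. In smooth Markov factor models, extrapolation over several steps gives rates that approach $n^{-1/2}$.

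## 1. Introduction

### 1.1. Motivation and background

Figueroa-López [10] constructed confidence bands for the Lévy density of a Lévy process observed at high frequency over a long horizon. For smooth densities he obtained widths close to $n^{-1/3}$. In that paper the Lévy process serves as a first approximation to the log-price of an asset. Real prices do not have independent, identically distributed increments. Volatility moves with the price (leverage), has rough paths [11] and jumps when the price jumps [19]. The jump intensity also varies. The usual model for all of this is the Itô semimartingale [13]. We ask how accurately its jump density can be recovered from discrete data.

For Lévy processes, Konakov and Panov [17] extended the limit theorem of [10] to other bases. Kato and Kurisu [15] obtained bootstrap bands for a spectral estimator. Rates of estimation are studied in [7, 20].

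Less is known outside the Lévy class. Figueroa-López [9] and Belomestny [1] considered Lévy processes run with an independent clock, and [1] shows that a general clock destroys identifiability in dimension one. Bücher and Vetter [3] and Hoffmann and Vetter [12] allowed stochastic volatility. They proved Donsker theorems for a jump measure that is constant in time; the basic conditions of [12] require $n\Delta^{1+\tau}\to0$ for some $\tau<1/16$. Ueltzhöfer [21] estimated the Lévy kernel of a Markov process whose state is observed. We know of no earlier confidence band for the jump density, or lower bound in terms of $\Delta$, when the characteristics are latent and depend on the path.

### 1.2. The statistical problem and methodology

Fix a window $D=[a,b]$ with $0<a<b$; negative windows are handled by symmetry. Fix also $0<r\le\min(a/8,1)$, an integer $m\ge1$ and $0<\varepsilon\le r/(m+1)$. Put $D_0=[a-4r,b+4r]$. We observe, at the times $t_j=j\Delta$, $0\le j\le n$, a process
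$$X_t=\int_0^t\beta_u\,du+\int_0^t\sigma_u\,dW_u+\int_0^t\!\!\int y\,(\mu^0-\nu^0)(du,dy)+\int_0^t\!\!\int y\,\mu^1(du,dy).\tag{1.1}$$
Its jump measure is $\mu^0+\mu^1$. The compensator of $\mu^0$ is $\nu^0_t(dy)\,dt$, with $\nu_t^0$ carried by $[-\varepsilon,\varepsilon]$. The compensator of $\mu^1$ is $s_t(y)\,dy\,dt$. All coefficients are predictable. The object of inference is the **average jump density**
$$\bar s_T(x)=\frac1T\int_0^Ts_t(x)\,dt,\qquad x\in D.$$
It is random in general. For a Lévy process it is the Lévy density.

Let $\Gamma_t$ be the measure that has mass $\sigma_t^2$ at the origin and equals $y^2\nu_t^0(dy)$ elsewhere. Put $\theta_t=(\beta_t,\Gamma_t)$. Fix $\alpha\ge1$ and $L>0$, and use the norms
$$|\theta|=|\beta|+|\Gamma|(\mathbb R),\qquad \|s\|=\|s\|_1+\|s\|_\infty+\|s\|_{C^\alpha(D_0)}.$$
Here $C^\alpha$ means $\lceil\alpha\rceil-1$ derivatives, the last of which is Hölder of order $\alpha-\lceil\alpha\rceil+1$.

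**Definition 1.1.** Let $0<\delta\le1$ and $\sqrt\Delta\le\eta\le1$. The class $\mathcal M(\delta,\eta)$ consists of the processes (1.1) such that, almost surely, whenever $0\le u\le t\le T$ and $t-u\le\Delta$,
$$|\theta_t|\le L,\qquad\|s_t\|\le L,\qquad|\theta_t-\theta_u|\le2L\delta,\qquad\mathbb E\big[\|s_t-s_u\|^2\mid\mathcal F_u\big]\le4L^2\eta^2.$$

Hölder regularities $H$ and $H'$ in time correspond to $\delta=\Delta^H$ and $\eta=\Delta^{H'}$. The class $\mathcal M(1,1)$ requires no regularity in time. No class restricts the activity of the small jumps, the moments of the large ones, or the dependence between $X$ and its coefficients.

The next class expresses the customary assumption of high-frequency econometrics.

**Definition 1.2.** The class $\mathcal S$ consists of the processes in $\mathcal M(1,1)$ with two further properties. First, $s_t=\iota_{t-}s$ for a deterministic $s$ with $\|s\|\le L$ and a process $0\le\iota\le1$. Second, $\sigma^2$ and $\iota$ are Itô semimartingales whose drifts, and whose martingale parts' predictable quadratic variations per unit time, are bounded by $1$.

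Since $\mathbb E[(\iota_t-\iota_u)^2\mid\mathcal F_u]\le2\Delta^2+2\Delta$ for $0\le t-u\le\Delta\le1$, we have $\mathcal S\subset\mathcal M(1,\sqrt\Delta)$.

Write $\|f\|_D=\sup_D|f|$. The **optimal half-width** over a class $\mathcal C$ is
$$\mathcal W(\mathcal C)=\inf\Big\{\rho:\ \text{some estimator }\check s\text{ satisfies }\inf_{X\in\mathcal C}\mathbb P\big(\|\check s-\bar s_T\|_D\le\rho\big)\ge\tfrac34\Big\}.$$

Let $K$ be a $C^\infty$ kernel supported in $[-1,1]$, with $\int K=1$ and $\int y^iK(y)\,dy=0$ for $1\le i<\alpha$. Put $g_x(y)=h^{-1}K((y-x)/h)$. For fixed weights $w_1,\dots,w_m$ with $\sum_kkw_k=1$, define
$$\hat s(x)=\frac1T\sum_{j=0}^{n-m}\sum_{k=1}^mw_k\,g_x(X_{t_{j+k}}-X_{t_j}).\tag{1.2}$$
The choice $w=(1,0,\dots,0)$ gives the kernel version of the estimator in [10]. It suffices everywhere except in Section 5. The constants $c,C,T_0,\Delta_0$ depend only on the fixed quantities, and never on $T,\Delta,h,\delta,\eta$ or the particular member of the class.

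Section 2 compares $\hat s$ with an estimator that sees the jumps. Section 3 determines $\mathcal W$. Section 4 gives bands of exact asymptotic level, and Section 5 treats factor models. The proofs are in three appendices.

## 2. A small-time estimate for semimartingales

The analysis in [10] rests on a small-time bound for the tail probabilities of a Lévy process. We replace it with a conditional estimate. For $0\le u\le T-m\Delta$, put
$$R_u(x)=\sum_{k=1}^mw_k\Big\{g_x(X_{u+k\Delta}-X_u)-\sum_{u<t\le u+k\Delta}g_x(X_t-X_{t-})\Big\},$$
$$\mathsf b=h^\alpha+\frac{\delta\Delta}{h^2}+\eta\sqrt\Delta+\Big(\frac\Delta{h^2}\Big)^m.$$

**Proposition 2.1.** *If $X\in\mathcal M(\delta,\eta)$, $x\in D$ and $\sqrt\Delta\le h\le r$, then*
$$\big|\mathbb E[R_u(x)\mid\mathcal F_u]\big|\le C\Delta\,\mathsf b,\qquad\mathbb E[R_u(x)^2\mid\mathcal F_u]\le C\Delta^2h^{-3}.\tag{2.1}$$

The increments need not have a density, because the process can steer its small jumps towards $x$. The proof therefore uses a weight that is stable under all admissible generators at once.

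Let $\tilde s(x)=T^{-1}\sum_{t\le T}g_x(X_t-X_{t-})$ be the estimator based on the true jumps.

**Proposition 2.2.** *Let $X\in\mathcal M(\delta,\eta)$, $T\ge T_0$ and $\max(\sqrt\Delta,\log T/T)\le h\le r$. With probability at least $1-C/T$,*
$$\|\hat s-\tilde s\|_D\le C\Big\{\mathsf b+\frac{\sqrt\Delta}h\sqrt{\frac{\log T}{Th}}+\frac{\log T}{Th}\Big\},\tag{2.2}$$
$$\|\hat s-\bar s_T\|_D\le C\Big\{\mathsf b+\sqrt{\frac{\log T}{Th}}\Big\}.\tag{2.3}$$

## 3. The optimal width of confidence bands

The two theorems below are the main results. They assume no relation between $T$ and $\Delta$.

**Theorem 3.1.** *Let $H\in[0,1]$, $H'\in[0,1/2]$, $\alpha>2H$ and $m\ge\alpha(1+H)/(\alpha-2H)$. Put*
$$\rho=\Big(\frac{\log T}T\Big)^{\alpha/(2\alpha+1)}+\Delta^{(1+H)\alpha/(\alpha+2)}+\Delta^{1/2+H'}.$$
*For all $T\ge T_0$ and $\Delta\le\Delta_0$,*
$$c\rho\le\mathcal W\big(\mathcal M(\Delta^H,\Delta^{H'})\big)\le C\rho.$$
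*With $h=\max\{(\log T/T)^{1/(2\alpha+1)},\Delta^{(1+H)/(\alpha+2)}\}$, the band $\hat s\pm C\rho$ contains $\bar s_T$ on $D$ with probability at least $1-C/T$, for every process in the class.*

**Theorem 3.2.** *For every $m\ge1$, $T\ge T_0$ and $\Delta\le\Delta_0$,*
$$\mathcal W(\mathcal S)\asymp\Big(\frac{\log T}T\Big)^{\alpha/(2\alpha+1)}+\Delta^{\alpha/(\alpha+2)}.$$
*This order is attained by the band of Theorem 3.1 with $H=0$ and $H'=1/2$.*

Thus semimartingale volatility is no more favourable than bounded volatility with no regularity at all.

Call $(X_{t_j})_{j\ge0}$ the *skeleton* of $X$. The terms in $\Delta$ come from three exact identities between the laws of skeletons.

**Proposition 3.3.** *Let $\Delta\le\Delta_0$, $0<\delta\le1$ and $\sqrt\Delta\le\eta\le1$. In each case below there are two processes $X$ and $X^*$ whose skeletons have the same law. For every $T=n\Delta$, their values of $\bar s_T(a)$ are deterministic and differ by at least $d$.*

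*(a) $d=c\eta\sqrt\Delta$. Both processes are in $\mathcal M(\delta,\eta)$, $X$ has constant volatility, and $X^*$ is a Lévy process.*

*(b) $d=c(\delta\Delta)^{\alpha/(\alpha+2)}$. Both processes are in $\mathcal M(\delta,\eta)$, $X$ has a constant jump density and continuous volatility, and $X^*$ is a Lévy process.*

*(c) $d=c\Delta^{\alpha/(\alpha+2)}$. Both processes are in $\mathcal S$, with constant jump densities and a volatility that takes two values.*

In (a), the intensity reacts to a Brownian displacement of size $\sqrt\Delta$, which shifts the apparent jump sizes. In (b) and (c), the volatility reacts to jumps with a probability that oscillates in the jump size on a scale $h$. This changes the apparent density by $\delta\Delta/h^2$. The change can be mistaken for part of an $\alpha$-smooth density as soon as $\delta\Delta/h^2\le h^\alpha$.

**Remark 3.4.**

(1) Take any band, of fixed or random width, with coverage $1-\tau$ over $\mathcal M(\delta,\eta)$. Under the Lévy process $X^*$ of (a) or (b), its width at $a$ is at least $d$ with probability at least $1-2\tau$. No test based on the skeleton can distinguish $X$ from $X^*$.

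(2) The first term in both theorems is also the optimal half-width when the whole path is observed; see Appendices B and C. Over $\mathcal S$, discrete data therefore achieve the continuous-record rate if and only if $\Delta\lesssim(\log T/T)^{(\alpha+2)/(2\alpha+1)}$.

(3) Write the contribution of the step as $\Delta^\gamma$. With $n$ observations and the best step, the half-width is $(\log n/n)^\kappa$, where $1/\kappa=2+1/\alpha+1/\gamma$.

| Characteristics | $\gamma$ | $\kappa$ as $\alpha\to\infty$ |
|---|---|---|
| bounded only | $\min\{\frac{\alpha}{\alpha+2},\frac12\}$ | $\frac14$ |
| Hölder, $H=H'\le\frac12$ | $\min\{\frac{(1+H)\alpha}{\alpha+2},\frac12+H\}$ | $\frac{1+2H}{4+4H}$ |
| semimartingales | $\frac{\alpha}{\alpha+2}$ | $\frac13$ |

In the last row $\kappa=\alpha/(3\alpha+3)$. The limiting exponent $1/3$ of [10] is therefore the best possible one over $\mathcal S$.

(4) Since $T\to\infty$, the bound $L$ cannot be removed by localization. We do not treat unbounded characteristics or adaptation to $\alpha$, $H$ and $H'$.

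## 4. Bands of exact asymptotic level

The constant in Theorem 3.1 depends on the class. After undersmoothing, the band can be calibrated from the data alone, as Bickel and Rosenblatt [2] did for probability densities. Put
$$a_h=\sqrt{2\log\frac{b-a}h},\qquad b_h=a_h+\frac1{a_h}\log\frac{\|K'\|_2}{2\pi\|K\|_2}.$$

**Theorem 4.1.** *Consider a sequence of processes in $\mathcal M(\delta,\eta)$, with $T\to\infty$ and with $\Delta,\delta,\eta,h$ depending on $T$. Suppose that:*

*(i) $\log h/\log T$ stays in a compact subset of $(-1,0)$;*

*(ii) $\mathsf b^2\,Th\log T\to0$;*

*(iii) $\|\bar s_T-s\|_{D_0}=o_P(\log^{-2}T)$ for a deterministic, positive, Lipschitz function $s$ on $D_0$.*

*Then, for every real $y$,*
$$\mathbb P\Big(a_h\Big\{\frac{\sqrt{Th}}{\|K\|_2}\sup_{x\in D}\frac{|\hat s(x)-\bar s_T(x)|}{\sqrt{\hat s(x)}}-b_h\Big\}\le y\Big)\to\exp(-2e^{-y}).$$

If $\exp(-2e^{-y})=1-\tau$, the band
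$$\hat s(x)\pm\|K\|_2\,(b_h+y/a_h)\sqrt{\hat s(x)/(Th)}$$
has asymptotic level $1-\tau$. Condition (iii) is a weak law of large numbers for the intensity, and nothing of the kind is asked of the volatility. In $\mathcal S$, the choices $\Delta=h^{\alpha+2}$ and $Th^{2\alpha+1}=\log^{-2}T$ satisfy (i) and (ii). They give the optimal width $n^{-\alpha/(3\alpha+3)}$ up to a power of $\log n$.

## 5. An example: smooth factor models

The models in Proposition 3.3 depend on the sampling grid. Their leverage, or their joint jumps of price and volatility, vary within a single sampling interval. We now show that the barrier $n^{-1/3}$ disappears when these mechanisms are time-homogeneous and smooth.

Let $V$ be an unobserved process in $\mathbb R^d$, and let $\mathcal E\subset\mathbb R^d$ be finite. Suppose that $(V,X)$ has generator
$$\mathcal Gf(v,z)=S_{\theta(v)}f+\mathcal Lf+\varrho(v)\cdot\nabla_v\partial_zf+\sum_{e\in\mathcal E}\int\{f(v+e,z+y)-f(v,z)\}\,s^e(v,y)\,dy.$$
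Here $S_{\theta(v)}$ acts on $z$ and generates the drift, diffusion and small jumps; see (A.1). The operator $\mathcal L$ acts on $v$ and generates a jump diffusion with jumps in $\mathcal E$. Assume that all coefficients are $C^\infty$ in $v$ and bounded together with their derivatives, using the norms $|\cdot|$ and $\|\cdot\|$ for $\theta$ and $s^e$. Then $X\in\mathcal M(1,1)$ for some $L$. This model allows leverage, joint jumps and self-excitation.

Take the weights
$$w_k=\frac{(-1)^{k+1}}k\binom mk,\qquad\text{for which}\quad\sum_kw_kk=1,\quad\sum_kw_kk^p=0\quad(2\le p\le m).\tag{5.1}$$
They come from higher-order approximations to the generator of a diffusion [8, 18]. Bull [4] used cancellation across time scales to estimate jump activity.

**Proposition 5.1.** *In this model, with the weights (5.1), Propositions 2.1 and 2.2 and Theorem 4.1 hold with $\mathsf b=h^\alpha+(\Delta/h^2)^m$. The constants depend on the bounds for the coefficients.*

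The best choice of $\Delta$ and $h$ then gives the half-width $(\log n/n)^\kappa$ with $1/\kappa=2+3/\alpha+1/m$. The estimator uses no knowledge of the factor dynamics. We claim only the upper bound in this example.

## Appendix A. Proofs of the small-time estimates

Fix $x$, $u$ and $\sqrt\Delta\le h\le r$. Write $g=g_x$, $Z_t=X_{u+t}-X_u$ and $\mathbb E_u=\mathbb E[\,\cdot\mid\mathcal F_u]$. Throughout, $0\le t\le m\Delta$. For signed $s$ and $\theta=(\beta,\Gamma)$, with $\Gamma$ carried by $[-\varepsilon,\varepsilon]$, put
$$S_\theta f(z)=\beta f'(z)+\iint_0^1(1-v)f''(z+vy)\,dv\,\Gamma(dy),\tag{A.1}$$
$$J_sf(z)=\int f(z+y)s(y)\,dy,\qquad B_sf=J_sf-f\int s.$$
For $y\ne0$ the inner integral in (A.1) equals $y^{-2}\{f(z+y)-f(z)-yf'(z)\}$. These operators commute with each other and with differentiation.

Let $\mathcal A_t=S_{\theta_{u+t}}+B_{s_{u+t}}$. For $\mathcal F_u$-measurable $f$ that is uniformly bounded in $C^2$, Itô's formula gives
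$$\mathbb E_uf(Z_t)=f(0)+\int_0^t\mathbb E_u\mathcal A_\tau f(Z_\tau)\,d\tau.\tag{A.2}$$
Define
$$\omega(z)=\frac{h^2}{h^2+(z-x)^2},\qquad\Omega(z)=h^{-1}\omega(z)\mathbf 1_{\{|z-x|\le2r\}}.$$

**Lemma A.1.** *If $|f^{(i)}|\le h^{-i}\omega$ for $i=0,1,2$, then $|S_\theta f|\le10|\theta|h^{-2}\omega$.*

*Proof.* Put $d=(h^2+(z-x)^2)^{1/2}$, so that $h^{-2}\omega(z)=d^{-2}$. It suffices to bound $|f(z+y)-f(z)-yf'(z)|$ by $10y^2d^{-2}$.

If $|y|\le d/2$, then $\omega\le4\omega(z)$ between $z$ and $z+y$, and Taylor's formula gives the bound. If $|y|>d/2$, then $|f(z+y)|+|f(z)|\le2\le8y^2d^{-2}$ and $|yf'(z)|\le|y|hd^{-2}\le2y^2d^{-2}$. ∎

**Lemma A.2.** *For $X\in\mathcal M(1,1)$,*
$$\mathbb E_u\Omega(Z_t)+\mathbb E_u(Z_t^2\wedge r^2)\le C\Delta.$$
*In particular, $\mathbb P(|Z_t|>r\mid\mathcal F_u)\le C\Delta$.*

*Proof.* For the second term, apply (A.2) to $2r^2z^2/(r^2+z^2)$.

For the first, let $\phi(z)=h^{-1}\omega(z)\chi_0(z-x)$, where $\chi_0$ is smooth and $\mathbf 1_{[-2r,2r]}\le\chi_0\le\mathbf 1_{[-3r,3r]}$. Then $\phi\ge\Omega$ and $\phi(0)=0$. On $\{|z-x|\le2r\}$, Lemma A.1 gives $|S_{\theta_{u+\tau}}\phi|\le Ch^{-2}\phi$. Elsewhere $|S_{\theta_{u+\tau}}\phi|\le Ch$, because $|\phi'|+|\phi''|\le Ch$ at distance at least $r$ from $x$. Also $B_{s_{u+\tau}}\phi\le L\|\phi\|_1\le\pi L$.

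Hence $\mathcal A_\tau\phi\le Ch^{-2}\phi+C$. By (A.2) and Gronwall's lemma, $\mathbb E_u\phi(Z_t)\le Cte^{Ct/h^2}\le C\Delta$. ∎

A *word of length $p$* is a function $F=A_1\cdots A_pg$, where each letter $A_i$ is an operator $S_\theta$ with $|\theta|\le1$ or $B_s$ with $\|s\|\le1$. Put $\bar\alpha=\min(\alpha,2)$.

**Lemma A.3.** *Let $F$ be a word of length $p\le m+1$ with $q$ letters of type $S$. Then*
$$|F(z)|\le Ch^{-2q}\{\Omega(z)+\mathbf 1_{\{q<p\}}\},\qquad z\in\mathbb R,\tag{A.3}$$
$$|F(z)|\le Ch^{\bar\alpha-2(p-1)},\qquad|z|\le r,\quad p\ge2.\tag{A.4}$$

*Proof.* Apply the letters of type $S$ first, and call the result $f$. It is supported in $[x-2r,x+2r]$, since $h+q\varepsilon\le2r$. We have $|g^{(i)}|\le C_ih^{-1-i}\omega$ for all $i$. Lemma A.1 and induction give $|f^{(i)}|\le C_ih^{-1-2q-i}\omega$. Thus $|f|\le Ch^{-2q}\Omega$ and $\|f\|_1\le Ch^{-2q}$.

The operators $J_s$ map $L^1$ into $L^1\cap L^\infty$ with norm at most one in each space. Expanding the remaining letters therefore proves (A.3).

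Now let $|z|\le r$, so that $f(z)=\Omega(z)=0$. If $q=p$ or $q\le p-2$, then (A.4) follows from (A.3). If $q=p-1$, then
$$F(z)=\int s(y-z)f(y)\,dy,\qquad f=S_\theta f_1,\qquad\|f_1\|_1\le Ch^{2-2q}.$$
On $[x-3r,x+3r]$ write $s=s_1+s_2$, where $s_1(y)=\int K(v)s(y+hv)\,dv$. Then $|s_2|\le Ch^{\bar\alpha}$ and $|s_1'|+|s_1''|\le Ch^{\bar\alpha-2}$. The contribution of $s_2$ is at most $Ch^{\bar\alpha}\|f\|_1$. After integration by parts in (A.1), the contribution of $s_1$ is at most $Ch^{\bar\alpha-2}\|f_1\|_1$. Both are $O(h^{\bar\alpha-2q})$. ∎

The bounds in Lemma A.3 are deterministic, so they apply to words with random letters. Together with Lemma A.2 and $\Delta\le h^2$, they give, for every such word of length $1\le p\le m+1$,
$$\mathbb E_u|F(Z_t)|\le Ch^{-2(p-1)}.\tag{A.5}$$

**Proof of Proposition 2.1.** Let $Q_t=g(Z_t)-\sum_{0<\tau\le t}g(Z_\tau-Z_{\tau-})$, so that $R_u(x)=\sum_kw_kQ_{k\Delta}$. The sum over the jumps has compensator $\int_0^t\mathcal A_\tau g(0)\,d\tau$.

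*The mean.* Put $\mathcal A=\mathcal A_0$ and $\mathcal D_\tau=\mathcal A_\tau-\mathcal A$. Applying (A.2) to $g,\mathcal Ag,\dots,\mathcal A^mg$ in turn yields
$$\begin{aligned}\mathbb E_uQ_t={}&\sum_{p=2}^m\frac{t^p}{p!}\mathcal A^pg(0)+\int_0^t\frac{(t-\tau)^m}{m!}\mathbb E_u\mathcal A^{m+1}g(Z_\tau)\,d\tau\\&+\int_0^t\mathbb E_u\{\mathcal D_\tau g(Z_\tau)-\mathcal D_\tau g(0)\}\,d\tau\\&+\sum_{p=2}^{m+1}\int_0^t\frac{(t-\tau)^{p-1}}{(p-1)!}\mathbb E_u\mathcal D_\tau\mathcal A^{p-1}g(Z_\tau)\,d\tau.\end{aligned}$$
We bound each term after dividing it by $\Delta$. By (A.4), the first sum contributes at most $Ch^{\bar\alpha}\Delta/h^2\le C(h^\alpha+\Delta)$. By (A.5), the second term contributes at most $C(\Delta/h^2)^m$.

For the other terms write $\mathcal D_\tau=S_{\vartheta}+B_{\varsigma}$, where $\vartheta=\theta_{u+\tau}-\theta_u$ and $\varsigma=s_{u+\tau}-s_u$. Then $|\vartheta|\le C\delta$, $\|\varsigma\|\le C$ and $\mathbb E_u\|\varsigma\|^2\le C\eta^2$.

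Consider $S_\vartheta$. We have $S_\vartheta g(0)=0$, and $\mathbb E_u|S_\vartheta g(Z_\tau)|\le C\delta\Delta/h^2$ by (A.3) and Lemma A.2. For $p\ge2$, (A.5) gives
$$\Delta^{p-1}\mathbb E_u|S_\vartheta\mathcal A^{p-1}g(Z_\tau)|\le C\delta(\Delta/h^2)^{p-1}\le C\delta\Delta/h^2.$$

Consider $B_\varsigma$. For $|z|\le r$,
$$B_\varsigma g(z)-B_\varsigma g(0)=\int g(y)\{\varsigma(y-z)-\varsigma(y)\}\,dy,$$
and $\varsigma$ is Lipschitz on $D_0$. Using (A.3) for $|z|>r$, we obtain for all $z$
$$|B_\varsigma g(z)-B_\varsigma g(0)|\le C\|\varsigma\|(|z|\wedge r)+C\Omega(z).$$
By the Cauchy–Schwarz inequality and Lemma A.2, the expectation at $z=Z_\tau$ is at most $C(\eta\sqrt\Delta+\Delta)$. For $p\ge2$, use (A.4) on $\{|Z_\tau|\le r\}$ and (A.3), with $q\le p-1$, on its complement. This gives
$$\Delta^{p-1}\mathbb E_u|B_\varsigma\mathcal A^{p-1}g(Z_\tau)|\le C(\Delta/h^2)^{p-1}(\eta h+\Delta)\le C(\eta\sqrt\Delta+\Delta).$$
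Since $\Delta\le\eta\sqrt\Delta$, the first bound in (2.1) follows.

*The second moment.* By Itô's formula,
$$Q_t=\int_0^t\{\mathcal A_\tau g(Z_\tau)-\mathcal A_\tau g(0)\}\,d\tau+M_t,$$
where $M$ is a martingale. The integrand is at most $C\{h^{-2}\Omega(Z_\tau)+1\}$ in absolute value, and $\Omega\le1/h$. So the integral has conditional second moment at most $C\Delta^2(\Delta h^{-5}+1)\le C\Delta^2h^{-3}$.

With $z=Z_\tau$ and $S=S_{\theta_{u+\tau}}$, the density of $\langle M\rangle$ is
$$S(g^2)(z)-2g(z)Sg(z)+\int\{g(z+y)-g(z)-g(y)\}^2s_{u+\tau}(y)\,dy.$$
The function $hg^2$ obeys the same bounds as $g$, so the first two terms are at most $Ch^{-3}\Omega(z)$. The last is at most
$$Cg(z)^2+C\|g(\cdot+z)-g\|_2^2\le Ch^{-1}\Omega(z)+Ch^{-3}(z^2\wedge r^2).$$
Lemma A.2 gives $\mathbb E_uM_t^2\le C\Delta^2h^{-3}$. ∎

**Proof of Proposition 5.1.** The proofs in Appendix B use only (2.1), Lemma A.2, the bound $\|s_t\|\le L$ and the inequalities $\mathsf b\ge h^\alpha$ and $\mathsf b\ge(\Delta/h^2)^m$. The second bound in (2.1) holds throughout $\mathcal M(1,1)$. It remains to bound the mean.

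Let $\mathcal C_p$ be the set of finite sums of terms $c(v)A_1(v)\cdots A_k(v)g(z)$ with $k\le p$. Here $c$ and the parameters of the letters are smooth in $v$, bounded with their derivatives, and independent of $x$ and $h$. We claim that $\mathcal G\mathcal C_p\subset\mathcal C_{p+1}$. Letters are linear in their parameters, so Leibniz's rule handles derivatives in $v$. The derivative $\partial_z$ is the letter $S_{(1,0)}$. Finally, each summand in the last term of $\mathcal Gf$ equals
$$B_{s^e(v)}f(v+e,\cdot)+\{f(v+e,\cdot)-f(v,\cdot)\}\int s^e(v,y)\,dy.$$

By (A.5), $\mathbb E_u|\mathcal G^{m+1}g(V_{u+t},Z_t)|\le Ch^{-2m}$. Iterating Dynkin's formula gives
$$\mathbb E_ug(Z_t)=\sum_{p=1}^m\frac{t^p}{p!}\mathcal G^pg(V_u,0)+O(\Delta^{m+1}h^{-2m}).$$
The sum over the jumps has compensator $\int_0^t\gamma(V_{u+\tau})\,d\tau$, where $\gamma(v)=\mathcal Gg(v,0)=\sum_e\int g\,s^e(v,\cdot)$. All derivatives of $\gamma$ are bounded uniformly in $x$ and $h$. The conditional mean of the compensator is therefore a polynomial of degree at most $m$ in $t$, with lowest term $t\gamma(V_u)$, plus $O(\Delta^{m+1})$.

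Hence $\mathbb E_uQ_t=\sum_{p=2}^mc_pt^p+O(\Delta^{m+1}h^{-2m})$, with $c_p$ independent of $t$. The weights (5.1) annihilate the sum. ∎

## Appendix B. Proofs of the upper bounds and the limit theorem

We use two forms of Bernstein's inequality for martingales [22].

* Suppose that $\xi_1,\dots,\xi_n$ are adapted to $(\mathcal H_j)$ and that $\mathbb E[|\xi_j|^k\mid\mathcal H_{j-1}]\le k!\,v\kappa^{k-2}$ for all $k\ge2$. Then $|\sum_j(\xi_j-\mathbb E[\xi_j\mid\mathcal H_{j-1}])|\le C(\sqrt{nv\ell}+\kappa\ell)$, except with probability $2e^{-\ell}$.
* Suppose that a martingale $M$ starts at zero and has jumps bounded by $\kappa$. Then $\mathbb P(|M_t|>C(\sqrt{v\ell}+\kappa\ell),\ \langle M\rangle_t\le v)\le2e^{-\ell}$.

**Proof of Proposition 2.2.** Let $N$ be the number of jumps with size in $D_0$ during $(u,u+m\Delta]$. Their intensity is at most $L$, so $N$ is conditionally dominated by a Poisson variable with mean $Lm\Delta$. Hence $\mathbb E_u[N^k\mathbf 1_{\{N\ge2\}}]\le Ck!\Delta^2$.

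We have $|R_u(x)|\le C(1+N)/h$. Splitting according to whether $N\le1$, and using (2.1), we get
$$\mathbb E_u|R_u(x)|^k\le k!\,C\Delta^2h^{-3}(C/h)^{k-2},\qquad k\ge2.$$
Apply the first inequality, with $\ell=4\log T$, to the variables $R_{t_j}(x)$ in each residue class of $j$ modulo $m$. Together with the first bound in (2.1), this bounds $T^{-1}|\sum_jR_{t_j}(x)|$ by the right side of (2.2), except with probability $CT^{-4}$.

In $\sum_jR_{t_j}(x)$, every jump during $(t_{m-1},t_{n-m+1}]$ receives total weight $\sum_kkw_k=1$. The other jumps receive bounded weights. At most $\log T$ of those have size in $D_0$, except with probability $C/T$. Outside this event,
$$\sup_{x\in D}\Big|\hat s(x)-\tilde s(x)-\frac1T\sum_jR_{t_j}(x)\Big|\le\frac{C\log T}{Th}.$$

Next, $T\{\tilde s(x)-\int g_x\bar s_T\}$ is the terminal value of a martingale with jumps at most $C/h$ and bracket at most $CT/h$. The second inequality gives $|\tilde s(x)-\int g_x\bar s_T|\le C\sqrt{\log T/(Th)}$, except with probability $2T^{-4}$. Also $|\int g_x\bar s_T-\bar s_T(x)|\le Ch^\alpha$.

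We now pass to the supremum. Take a union bound over a grid in $D$ of mesh $T^{-3}$. Let $N'$ count the jumps with size in $D_0$ and the increments in (1.2) that exceed $r$ in absolute value. By Lemma A.2, $\mathbb EN'\le CT$, so $N'\le T^2$ except with probability $C/T$. On this event $\hat s$, $\tilde s$ and $\bar s_T$ have Lipschitz constants at most $CT/h^2$ on $D$. The error between grid points is then at most $C/(Th)^2\le C/(Th)$. This proves (2.2), and also (2.3), since $\Delta\le h^2$ and $\log T\le Th$. ∎

**Upper bounds in Theorems 3.1 and 3.2.** The stated bandwidth satisfies $h\ge\sqrt\Delta$ and $\Delta/h^2\le\Delta^{(\alpha-2H)/(\alpha+2)}$. By the condition on $m$, both $(\Delta/h^2)^m$ and $\Delta^{1+H}/h^2$ are at most $\Delta^{(1+H)\alpha/(\alpha+2)}$. So the right side of (2.3) is at most $C\rho$. For Theorem 3.2, use $\mathcal S\subset\mathcal M(1,\sqrt\Delta)$. ∎

**Proof of Theorem 4.1.** Put $e_T=(Th\log T)^{-1/2}$. Conditions (i) and (ii) imply $\Delta/h^2\le T^{-c}$ eventually. By (2.2), $\|\hat s-\tilde s\|_D=o_P(e_T)$. Also $\sup_x|\int g_x\bar s_T-\bar s_T(x)|=o(e_T)$.

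*Step 1: reduction to a Poisson process.* Put $\Lambda_t(y)=\int_0^ts_u(y)\,du$. Keep a jump at time $t\le T$ with size $y\in D_0$ if $\Lambda_t(y)<Ts(y)$, and discard it otherwise. On an extension of the space, add points during $(T,T+1]$ that are conditionally Poisson with intensity $(Ts(y)-\Lambda_T(y))_+\,dy\,dt$. Let $\Pi$ be the point process of the sizes of the kept and added points.

Its total compensator is
$$\{\Lambda_T\wedge Ts+(Ts-\Lambda_T)_+\}(y)\,dy=Ts(y)\,dy,$$
which is deterministic. For $f\ge0$, the exponential local martingale associated with $e^{-\Pi(f)}$ is therefore bounded. It gives $\mathbb Ee^{-\Pi(f)}=\exp\{-T\int_{D_0}(1-e^{-f})s\}$. Thus $\Pi$ is Poisson with intensity $Ts$.

The difference
$$T\Big\{\tilde s(x)-\int g_x\bar s_T\Big\}-\Big\{\Pi(g_x)-T\int g_xs\Big\}$$
is the compensated sum over the discarded points minus that over the added points. It is the terminal value of a martingale with jumps at most $C/h$ and bracket $T\int g_x^2|\bar s_T-s|$. By (iii), there is a deterministic $\epsilon_T=o(\log^{-2}T)$ such that these brackets are all at most $\epsilon_TT/h$ with probability tending to one. Bernstein's inequality and the grid argument above bound the difference, uniformly in $x$, by
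$$O_P\big(\sqrt{\epsilon_TT\log T/h}+h^{-1}\log T\big)=o_P(Te_T).$$

*Step 2: Gaussian approximation.* By [16], a centred unit Poisson process can be coupled with a Brownian motion so that their distance on $[0,CT]$ is $O_P(\log T)$. We have $\|g_x'\|_1\le C/h$. A deterministic time change and an integration by parts therefore give a Brownian motion $W'$ such that, uniformly in $x$,
$$\Pi(g_x)-T\int g_xs=\sqrt T\int g_x\sqrt s\,dW'+O_P(h^{-1}\log T).$$
The function $g_x\{\sqrt s-\sqrt{s(x)}\}$ has total variation at most $C$. So replacing $\sqrt s$ by $\sqrt{s(x)}$ costs $O_P(\sqrt T)$, uniformly in $x$. Both errors are $o_P(Te_T)$.

*Step 3: extremes.* It follows that $\sqrt{Th}\,\|K\|_2^{-1}\sup_D|\hat s-\bar s_T|/\sqrt s$ is within $o_P(1/a_h)$ of a variable distributed as $\sup_{0\le t\le(b-a)/h}|\zeta(t)|$, where
$$\zeta(t)=\|K\|_2^{-1}\int K(y-t)\,dW'(y).$$
This stationary Gaussian process has unit variance, a smooth compactly supported covariance and second spectral moment $\|K'\|_2^2/\|K\|_2^2$. For such a process, $a_h(\sup|\zeta|-b_h)$ has the limit law $\exp(-2e^{-y})$ [2, Appendix].

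Finally, (2.3) and (iii) give $\|\hat s/s-1\|_D=o_P(\log^{-2}T)$. Since $a_hb_h=O(\log T)$, we may replace $s$ by $\hat s$ in the denominator. ∎

## Appendix C. Proofs of the lower bounds

In this appendix a hat denotes the Fourier transform, $\hat f(u)=\int e^{iuy}f(y)\,dy$. Perturbing characteristic exponents in the frequency domain is a standard device for lower bounds; see [14]. Here we need exact equality of laws, because $T$ may be arbitrarily large.

We fix some notation.

* $s_0(y)=1/\{\pi(1+y^2)\}$, so that $\hat s_0(u)=e^{-|u|}$.
* $\lambda\in(0,1)$ is a constant, chosen small in terms of the class.
* $\psi_0(u)=-\lambda u^2/2+\lambda(\hat s_0(u)-1)$.
* $\chi$ is smooth and supported in $(1/2,1)$, with $0\le\chi\le1$ and $\int\chi=1/4$.
* $\rho_0\ge0$ is an even Schwartz function with $\rho_0(0)>0$ and $\hat\rho_0$ supported in $[-1,1]$. It is scaled so that $(2+|y-a|)\rho_0(y-a)\le s_0(y)$.

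All processes below have $\beta=0$ and $\nu^0=0$.

**Lemma C.1.** *Let $\Phi$ be smooth, with $\Phi(-u)=\overline{\Phi(u)}$. Suppose that its support has measure at most $6$ and lies in $[-U-1,U+1]$, where $U\ge1$. Then $\Phi=\hat f$ for a real function $f$ with*
$$|f|\le C\|\Phi\|_{C^2}\,s_0,\qquad\|f\|\le CU^\alpha\|\Phi\|_{C^2}.$$
*If also $\Phi(0)=0$ and $|f|\le\lambda s_0$, then $\psi_0+\Phi$ is the exponent of a Lévy process with $\sigma^2=\lambda$ and Lévy density $\lambda s_0+f$.*

*Proof.* We have $2\pi(1+y^2)f(y)=\int e^{-iuy}(\Phi-\Phi'')(u)\,du$. Also $\|f^{(k)}\|_\infty\le CU^k\|\Phi\|_\infty$ for each $k$, and interpolation bounds the Hölder seminorm. The last claim holds because $\int f=\Phi(0)$. ∎

Below, $O(\cdot)$ and $o(\cdot)$ for functions of $u$ refer to the $C^2$ norm on the support of the relevant $\hat\rho$, as $\Delta\to0$.

We also need a formula for flagged jumps. Consider compound Poisson jumps with Lévy density $s$ during $(0,\Delta]$, and let $Y$ be their sum. Flag a jump at $(t,y)$ independently with probability $q(t,y)/s(y)$. Let $\tau$ be the time of the first flag. Flagged and unflagged jumps form independent Poisson processes, so
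$$\mathbb E[e^{iuY};\tau>t]=\exp\Big\{\Delta(\hat s(u)-\hat s(0))-\int_0^t\hat q(v,u)\,dv\Big\}.\tag{C.1}$$

**Proof of Proposition 3.3(a).** Put $\rho(y)=(y-a)\rho_0(y-a)$. Then $\int\rho=0$, $\rho(a)=0$, $\rho'(a)>0$ and $|\rho|\le s_0$. Let $\sigma^2=\lambda$ and $\xi_j=\operatorname{sign}(W_{t_j+\Delta/2}-W_{t_j})$. On $(t_j,t_{j+1}]$ set
$$s_t=\lambda s_0+\lambda\eta\,\xi_j\,\chi\big((t-t_j)/\Delta\big)\rho.$$
This is predictable. Generate the jumps by thinning a Poisson measure independent of $W$. For small $\lambda$ we have $X\in\mathcal M(\delta,\eta)$, and $\bar s_T(a)=\lambda s_0(a)$.

The increments are independent and identically distributed. Put $z=\lambda\eta\Delta\hat\rho(u)/4$. Condition on $W$ and use $e^{\xi z}=\cosh z+\xi\sinh z$. The characteristic function of an increment is then
$$e^{\Delta\psi_0(u)}\{\cosh z+\kappa(u)\sinh z\},$$
where
$$\kappa(u)=\frac{\mathbb E[\xi_0e^{iu\sqrt\lambda W_{\Delta/2}}]}{\mathbb E[e^{iu\sqrt\lambda W_{\Delta/2}}]}=iu\sqrt{\lambda\Delta/\pi}+O(\Delta^{3/2}).$$
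It equals $e^{\Delta(\psi_0+\Phi)}$ with
$$\Phi=\Delta^{-1}\log(\cosh z+\kappa\sinh z)=\tfrac14\lambda\eta\sqrt{\lambda\Delta/\pi}\;iu\hat\rho(u)+O(\eta\Delta).$$
The function $\Phi$ is Hermitian, supported in $[-1,1]$ and zero at the origin. For small $\Delta$, Lemma C.1 gives a Lévy process $X^*$ in the class with the same skeleton law as $X$. Its density is $\lambda s_0+f$, where
$$f(a)=-\tfrac14\lambda\eta\sqrt{\lambda\Delta/\pi}\,\rho'(a)+O(\eta\Delta).\qquad∎$$

**Proof of Proposition 3.3(b).** Put $U=(\delta\Delta)^{-1/(\alpha+2)}$, so that $\delta\Delta U^2=U^{-\alpha}$. Let
$$\rho(y)=\lambda\rho_0(y-a)\{1+\cos U(y-a)\}.$$
Then $0\le\rho\le\lambda s_0$. The transform $\hat\rho$ is supported within distance $1$ of $\{0,\pm U\}$, and $\|\hat\rho\|_{C^2}\le C\lambda$.

Let the jumps be compound Poisson with density $\lambda s_0$, independent of $W$. Flag them with $q(t,y)=\rho(y)$. On $(t_j,t_{j+1}]$ put $\sigma_t^2=\lambda+\lambda\delta\chi((t-t_j)/\Delta)$ if a flag occurs in the first half of that interval. Otherwise put $\sigma_t^2=\lambda$. For small $\lambda$ we have $X\in\mathcal M(\delta,\eta)$, and $\bar s_T=\lambda s_0$.

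A flag in the first half adds $\lambda\delta\Delta/4$ to the Gaussian variance of the increment. By (C.1), the increments are independent with characteristic function
$$e^{\Delta\psi_0(u)}\Big\{1-\big(1-e^{-\lambda\delta\Delta u^2/8}\big)\big(1-e^{-\Delta\hat\rho(u)/2}\big)\Big\}=e^{\Delta(\psi_0+\Phi)(u)}.$$
The function $\Phi$ is Hermitian and vanishes at zero and outside the support of $\hat\rho$. Expanding the exponentials and the logarithm gives
$$\Phi(u)=-\tfrac1{16}\lambda\delta\Delta\,u^2\hat\rho(u)+O(U^{-2\alpha}+\Delta U^{-\alpha}).$$
By Lemma C.1, $\Phi=\hat f$ with $|f|\le CU^{-\alpha}s_0$ and $\|f\|\le C\lambda^2+o(1)$. So $\lambda s_0+f$ is the density of a Lévy process $X^*$ in the class, with the same skeleton law as $X$. Finally,
$$f(a)=\tfrac1{16}\lambda\delta\Delta\,\rho''(a)+o(U^{-\alpha})=-\tfrac1{16}\lambda^2\rho_0(0)U^{-\alpha}+o(U^{-\alpha}).\qquad∎$$

When $\delta=\Delta^H$ and $\eta=\Delta^{H'}$, the coefficients in (a) and (b) are Hölder of orders $H$ and $H'$ at all lags, with constants independent of $\Delta$.

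**Proof of Proposition 3.3(c).** *The family of models.* The squared volatility takes the values $c_0=\lambda$ and $c_1=2\lambda$, and starts at $c_0$. The jumps of $X$ are compound Poisson with density $s$, independent of $W$. In a sampling interval that begins in state $k\in\{0,1\}$, flag the jumps with a kernel $q_k(t,y)$ satisfying $0\le q_k\le s$. Here $t\in(0,\Delta]$ is the time since the interval began. The volatility switches at the first flag, and at no other time in that interval.

The volatility jumps at rate at most $\int s$. So the model is in $\mathcal S$, with $\iota\equiv1$, if $\lambda$ and $\|s\|$ are small.

Let $M_k(t)$ be the right side of (C.1) for $q=q_k$, and put $\kappa_k=(-1)^k\lambda u^2/2$. Given the initial state $k$, the Fourier transforms of the increment on the events of no switch and of a switch are
$$e^{-c_k\Delta u^2/2}M_k(\Delta)\qquad\text{and}\qquad-e^{-c_{1-k}\Delta u^2/2}\int_0^\Delta e^{\kappa_kt}M_k'(t)\,dt.\tag{C.2}$$
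These four functions determine the law of the skeleton.

*The first model.* For $X$ take $s=\lambda s_0$ and $q_0=q_1=\lambda s_0/2$. Then both functions $M_k$ equal
$$M(t)=\exp\{\Delta\lambda(\hat s_0-1)-t\lambda\hat s_0/2\}.$$

*The perturbation.* Put $U=\Delta^{-1/(\alpha+2)}$ and $\rho(y)=\epsilon_0\,\rho_0(y-a)\cos U(y-a)$, where $\epsilon_0>0$ is a small constant. The transform $\hat\rho$ is supported within distance $1$ of $\pm U$. There $\hat s_0$ is smooth and $\Delta u^2=O(U^{-\alpha})$.

Let $\varsigma=1$ on $(0,\Delta/2]$ and $\varsigma=-1$ on $(\Delta/2,\Delta]$. Define
$$\Xi_k(t)=(-1)^k\Big(\frac{\kappa_k\Delta/2}{1-e^{-\kappa_k\Delta/2}}\Big)^2\hat\rho(u)\int_t^\Delta\varsigma(v)e^{-\kappa_kv}\,dv.$$
We have $\int_0^\Delta\varsigma=0$ and $\int_0^\Delta\varsigma(v)e^{-\kappa v}\,dv=(1-e^{-\kappa\Delta/2})^2/\kappa$. Hence
$$\Xi_k(\Delta)=0,\qquad\int_0^\Delta e^{\kappa_kt}\,\Xi_k'(t)\,dt=0,\qquad\Xi_0(0)=\Xi_1(0)=\tfrac18\lambda\Delta^2u^2\hat\rho(u).\tag{C.3}$$
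By the first two identities, replacing $M$ by $M+\Xi_k$ leaves (C.2) unchanged. It remains to show that $M+\Xi_k$ arises from a model in the family.

*The second model.* Define $f$ and $f_k(t,\cdot)$ by
$$\hat f=\Delta^{-1}\log\Big(1+\frac{\Xi_k(0)}{M(0)}\Big),\qquad\hat f_k(t,\cdot)=-\partial_t\log\Big(1+\frac{\Xi_k(t)}{M(t)}\Big).$$
By the last identity in (C.3), $f$ does not depend on $k$. These transforms are Hermitian and vanish outside the support of $\hat\rho$. In particular $\hat f(0)=0$. Put $s^*=\lambda s_0+f$ and $q_k^*=\lambda s_0/2+f_k$. Substitution in (C.1) gives exactly $M(t)+\Xi_k(t)$.

Uniformly in $t$, we have $M=1+O(\Delta)$, $M'=O(1)$, $\Xi_k=O(\epsilon_0\Delta)$ and $\Xi_k'=O(\epsilon_0)$. Therefore $\hat f_k=O(\epsilon_0)$, and
$$\hat f(u)=\tfrac18\lambda\Delta u^2\hat\rho(u)+O(\Delta U^{-\alpha}).$$
For small $\epsilon_0$ and $\Delta$, Lemma C.1 gives $|f_k|\le\lambda s_0/4$, $|f|\le\lambda s_0/4$ and $\|f\|\le\lambda$. Thus $0\le q_k^*\le s^*$, and these data define a process $X^*\in\mathcal S$ with the same skeleton law as $X$. Finally,
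$$f(a)=-\tfrac18\lambda\Delta\,\rho''(a)+o(U^{-\alpha})=\tfrac18\lambda\epsilon_0\rho_0(0)U^{-\alpha}+o(U^{-\alpha}).\qquad∎$$

**Lower bounds in Theorems 3.1 and 3.2.** Suppose that two processes in $\mathcal C$ have the same skeleton law, and that their deterministic values of $\bar s_T(a)$ differ by $d$. Then $\mathcal W(\mathcal C)\ge d/2$, because two disjoint events cannot both have probability at least $3/4$. Proposition 3.3 therefore gives all the terms in $\Delta$.

The term in $T$ follows from the usual argument with many hypotheses. Put $h=(\log T/T)^{1/(2\alpha+1)}$. Choose $N\ge(b-a)/(2h)$ points $x_i\in D$ that are at least $2h$ apart. Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with $\phi(0)=1$. Consider the compound Poisson processes with densities
$$s_i(y)=\lambda s_0(y)+c\,h^\alpha\phi\big((y-x_i)/h\big),\qquad1\le i\le N.$$
For small $c$ they belong to every class considered. The densities are at least $ch^\alpha$ apart in $\|\cdot\|_D$.

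The Kullback–Leibler divergence of the law of the whole path under $s_i$ from its law under $\lambda s_0$ is at most
$$T\int\frac{(s_i-\lambda s_0)^2}{\lambda s_0}\le Cc^2\log T\le\tfrac14\log N,$$
for small $c$ and large $T$. By Fano's inequality, every rule for identifying $i$ has average success probability at most $1/4+\log2/\log N<3/4$. Hence $\mathcal W\ge ch^\alpha/2$, even if the whole path is observed. The largest of these lower bounds is at least one third of their sum, which completes both proofs. ∎
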